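\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tZ}{\tilde Z}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{The sum over the critical points in the replica approach:\\ two conjectures and the Sherrington--Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Parisi, following Campellone, Parisi and Virasoro, proposed two conjectures as a route to a rigorous replica method. The first says that the sum over the critical points of the replica action is a moment sequence. The second says that its continuation to non-integer $n$ has the correct exponential rate. We show that both are false as general statements, and we study what survives in the Sherrington--Kirkpatrick model. The first fails for $\beta\le1$. For $\beta>1$ both hold, in their strongest form and for a suitable density, if one sums over all hierarchical critical points, or over all critical points at an exponentially fine resolution. That density is never unique, and other choices give any free energy above the annealed one. For all but countably many $\beta<1$, one Gaussian determinant repairs these two sums. The main tool is a lower bound on the critical values that is uniform in the number of replicas.
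\end{abstract}

\vskip.3cm
{\bf Keywords}
\vskip.2cm
44A60 Moment problems

60F10 Large deviations

82B44 Disordered systems

\section{Spin glasses and replicas}

We study the Sherrington--Kirkpatrick model in zero field, with $N$ spins $\sigma_i=\pm1$:
\be
H_J[\sigma]=\frac12\sum_{i,k=1}^N J_{ik}\sigma_i\sigma_k\,,\qquad Z_J=\sum_\sigma e^{-\beta H_J[\sigma]}\,.
\ee
The matrix $J$ is symmetric. Its entries for $i\le k$ are independent centred Gaussians, of variance $1/N$ off the diagonal and $2/N$ on it\footnote{The diagonal adds to $H_J$ a Gaussian variable of variance $1/2$, independent of $\sigma$. It makes (\ref{REP}) exact.}. Let $\mu_N$ be the probability density of $W=Z_J/E[Z_J]$, and let $Z(s,N)=E[W^s]$, which is finite for all real $s$. Dividing by $E[Z_J]$ only rescales the variable and has no effect on the questions below.

For an integer $n\ge0$, Gaussian integration gives
\be
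Z(n,N)=2^{-nN}\sum_{\sigma^1,\dots,\sigma^n}\exp\Big(\frac{N\beta^2}{2}\sum_{a<b}R_{ab}^2\Big)=\int dQ\,e^{-NF_n(Q)}\,.\label{REP}
\ee
Here $R_{ab}=\sigma^a\cdot\sigma^b/N$, the symmetric matrix $Q$ has $D=n(n-1)/2$ free entries, $dQ=\prod_{a<b}(N\beta^2/2\pi)^{1/2}dQ_{ab}$, and
\be
F_n(Q)=\frac{\beta^2}{2}\sum_{a<b}Q_{ab}^2-\log\Xi(Q)\,,\quad
\Xi(Q)=2^{-n}\!\!\sum_{\sigma\in\{\pm1\}^n}\!\!e^{\beta^2\sum_{a<b}Q_{ab}\sigma_a\sigma_b}.
\ee
Put $\varphi(n)=-\min F_n$. Laplace's method gives $\log Z(n,N)=N\varphi(n)+o(N)$ at fixed $n$. Evaluating $F_n$ at $Q_{ab}=1$ shows that
\be
\varphi(n)\ge L(n):=\beta^2D/2-(n-1)\log2\qquad(n\ge1)\,.\label{LOW}
\ee

Let $\Pr_Q$ and $\lan\cdot\ran$ refer to the $n$-spin Gibbs measure whose partition function is $2^n\Xi(Q)$. The critical points of $F_n$ solve
\be
Q_{ab}=\lan\sigma_a\sigma_b\ran\,.\label{CRIT}
\ee
They are finite in number (Lemma 1). Following \cite{P}, define
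\be
\tZ(n,N)=\sum_{Q\ {\rm critical}}w(Q)\,e^{-NF_n(Q)}\,,\label{SUM}
\ee
where either $w=1$ (the unsigned sum) or $w$ is the sign of the Hessian determinant (the signed sum)\footnote{A global minimum always receives the weight $+1$, even if it is degenerate.}. For $n=0,1$ there are no variables and $\tZ=1$. The conjectures of \cite[Section 5]{P} are the following.
\begin{itemize}
\item[(C1)] There is a density $\tilde\mu_N\ge0$ such that $\tZ(n,N)=\int_0^\infty dz\,\tilde\mu_N(z)z^n$ for all integers $n\ge0$.\footnote{Positivity is the content of the statement, since every sequence is the moment sequence of a signed measure \cite{BOAS}.}
\item[(C2)] The continuation $\tZ(s,N)=\int dz\,\tilde\mu_N(z)z^s$ has the same exponential rate in $N$ as $Z(s,N)$ for non-integer $s$, in particular for $0<s<1$. In the strongest form, $\tilde\mu_N(x^N)$ and $\mu_N(x^N)$ have the same exponential rate.
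\end{itemize}
They are proposed for any $Z(n,N)$ that is both a moment sequence and an integral as in (\ref{REP}).

Much is now known about $\mu_N$ by other methods. The free energy was determined in \cite{G,T1} and the positive fractional moments in \cite{T2}. For negative moments see \cite{CHEN}, and for the large deviation exponent $6/5$ see \cite{AL,PEI}. These works do not treat (\ref{SUM}). The closest work is \cite{CPV}. It sums a block-diagonal family of saddle points heuristically, in models with one step of symmetry breaking, and it leaves the uniqueness of the measure open. Moments that grow like $e^{Cn^2}$ have long been recognized as an obstacle to a unique continuation \cite{VHP,TANAKA}. We know of no earlier proof or disproof of (C1) or (C2).

\section{A simple obstruction}

The first conjecture can be tested with two replicas.

\medskip\noindent{\bf Theorem 1.} {\em Let $\beta\le1$. No positive measure has the moments $\tZ(n,N)$. This holds for every $N$ for the unsigned sum, and for all large $N$ for the signed sum.}

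\medskip\noindent{\em Proof.} For $n=2$, equation (\ref{CRIT}) reads $q=\tanh(\beta^2q)$, and its only solution is $q=0$. Hence $\tZ(0,N)=\tZ(1,N)=\tZ(2,N)=1$. A positive measure with these moments has variance zero and sits at $z=1$, so all its moments equal $1$.

By (\ref{LOW}) there is an $n$ with $\varphi(n)>0$. For this $n$ the unsigned sum is at least $e^{N\varphi(n)}>1$. The signed sum has finitely many terms and its largest ones are positive, so it tends to infinity with $N$. In both cases we have a contradiction\footnote{The value $n=0$ is not essential. For $\beta^2<1/3$ the function $F_3$ is strictly convex, and the same argument applies to $z\tilde\mu_N$ with $n=1,2,3$.}. \eop

This argument does not touch the spin glass phase, for which the conjectures were intended. There the difficulty is that (C1) concerns all $n$ at a fixed $N$, so the saddle point method at fixed $n$ is not enough.

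\section{Rigorous results}

A {\em gauge transformation} is a map $Q_{ab}\to\epsilon_a\epsilon_bQ_{ab}$ with $\epsilon_a=\pm1$. It preserves $F_n$. We call $Q$ {\em hierarchical} if, after a gauge transformation, $Q_{ab}$ depends only on the last common ancestor of $a$ and $b$ in some rooted tree with leaves $1,\dots,n$. The tree is arbitrary and no monotonicity is required. This class contains the $p$-adic matrices of \cite{P} and the block matrices of \cite{CPV}.

We consider two versions of (\ref{SUM}), each of which may be signed or unsigned. Below, $\delta=\delta(\beta)>0$ is a sufficiently small constant.
\begin{itemize}
\item The {\em hierarchical sum} runs over all hierarchical critical points, for every $n$.
\item The {\em resolved sum} runs over all critical points if $n\le\delta\sqrt N$. For larger $n$ it runs over any maximal family of critical points that contains the global minima and has mutual distances at least $e^{-\delta N}$ in the sup norm.
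\end{itemize}
The resolved sum thus merges only those critical points that are much closer than the width $N^{-1/2}$ of a Gaussian peak. In the next three theorems $\tZ$ is either of these sums, and $N$ is large enough, depending on $\beta$.

\begin{itemize}
\item {\bf Theorem 2.} {\em Let $\beta>1$. There is a positive function $g_N$ such that
\be
\tZ(n,N)=\int_0^\infty dz\,g_N(z)\mu_N(z)\,z^n\quad\text{for all integers }n\ge0\,,\label{MAIN}
\ee
and $\sup_{z>0}|\log g_N(z)|=o(N)$.}

So (C1) and the strongest form of (C2) hold with $\tilde\mu_N=g_N\mu_N$. In particular $N^{-1}\log[\tZ(s,N)/Z(s,N)]\to0$ uniformly over all real $s$.

\item {\bf Theorem 3.} {\em Let $\beta>1$, and let $m_n$ denote either $\tZ(n,N)$ or $Z(n,N)$. Let $\psi$ be any convex function on $[0,\infty)$ with $\psi(n)=\varphi(n)$ at the integers and with a finite right derivative $y_0$ at $0$. There are probability densities $\rho_N$ whose integer moments are exactly the $m_n$, and such that
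\be
\lim_{N\to\infty}\frac1N\log\int dz\,\rho_N(z)z^s=\psi(s)\quad\text{for all }s\ge0\,.\label{PSI}
\ee
Under $\rho_N$, the variable $N^{-1}\log z$ tends to $y_0$ in probability.}

\item {\bf Theorem 4.} {\em For all $\beta<1$ outside a countable set, the conclusion of Theorem 2 holds if the point $Q=0$ is given the weight $(1-\beta^2)^{-D/2}$ of its Gaussian fluctuations.}
\end{itemize}

By H\"older's inequality any limit in (\ref{PSI}) is convex, so Theorem 3 describes all the limits that have a finite free energy. Every $y_0\le0$ occurs. Indeed $\varphi(2)>0$ for $\beta>1$, and we may take $\psi(s)=\max(y_0s,\varphi(2)(s-1))$ on $[0,1]$ and interpolate linearly between the positive integers. The corresponding free energy is $-(\log2+\beta^2/4+y_0)/\beta$, which is an arbitrary number not below the annealed value.

Theorem 3 also disproves (C2) as a general statement. Take $m_n=Z(n,N)$ and two functions $\psi$ that differ on $(0,1)$. We obtain two families of densities, both satisfying (\ref{REP}) with the {\em same} action $F_n$. They have the same critical points and the same $\tZ$. Whatever continuation is assigned to $\tZ$, it gives the wrong rate for one of them. This argument applies to the complete sum (\ref{SUM}) as well.

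The density in Theorem 2 is built from $\mu_N$, so it does not give a new derivation of the Parisi formula. By Theorem 3, such a derivation needs an input beyond positivity and the values of $\tZ$ at the integers.

\section{The critical points}

In this section $\beta>0$ is arbitrary and $n\ge2$.

\subsection{Finiteness and the global minima}

The function $e^{-F_n}$ is a mixture of Gaussians. Finiteness and counting for such mixtures are studied in \cite{AR,NG}. We claim no novelty for the next lemma or its method, and we include the short proof.

\medskip\noindent{\bf Lemma 1.} {\em $F_n$ has finitely many critical points.}

\medskip\noindent{\em Proof.} We use Ax's theorem \cite{AX}: if $y_1,\dots,y_r\in t\,\mathbb C[[t]]$, $r\ge1$, are linearly independent over $\mathbb Q$, then $\mathbb C(y_1,\dots,y_r,e^{y_1},\dots,e^{y_r})$ has transcendence degree at least $r+1$ over $\mathbb C$.

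By (\ref{CRIT}) the critical set is a compact real analytic subset of $[-1,1]^D$. If it is infinite, the curve selection lemma gives a non-constant analytic arc $Q(t)$ in it. Let $y_1,\dots,y_r$ be a basis of the additive group generated by the series $\beta^2(Q_{ab}(t)-Q_{ab}(0))$. Each $e^{\beta^2Q_{ab}(t)}$ lies in the field $K=\mathbb C(e^{y_1},\dots,e^{y_r})$. By (\ref{CRIT}) each $Q_{ab}(t)$ lies in $K$ too, and hence so does each $y_i$. But $K$ has transcendence degree at most $r$. \eop

We call two replicas $a,b$ {\em twins} if $Q_{ac}=Q_{bc}$ for all $c\ne a,b$. The next lemma is Lieb's reflection argument for replica symmetry at integer $n$ (see \cite{VHP}).

\medskip\noindent{\bf Lemma 2.} {\em Every global minimum of $F_n$ is hierarchical.}

\medskip\noindent{\em Proof.} The expansion of $\Xi$ over even subgraphs gives $\Xi(Q)\le\Xi(|Q|)$, where $|Q|_{ab}=|Q_{ab}|$. Equality requires every cycle to have a non-negative product of entries, that is, $Q$ must be a gauge transform of $|Q|$. So we may assume that the minimum $Q$ has non-negative entries.

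Suppose $j=\beta^2Q_{ab}>0$. Summing over $\sigma_a$ and $\sigma_b$ produces the factor
\[
4(\cosh j\cosh x\cosh y+\sinh j\sinh x\sinh y)\,,
\]
where $x$ and $y$ are the fields of the other spins on $a$ and $b$. Let $Q'$ be obtained by copying row $a$ onto row $b$, and $Q''$ by the reverse, keeping $Q_{ab}$ fixed. By Cauchy--Schwarz, $\Xi(Q)^2\le\Xi(Q')\Xi(Q'')$, with equality only if $x\equiv y$. The quadratic part of $F_n(Q)$ is the average of those of $F_n(Q')$ and $F_n(Q'')$. Minimality therefore forces $a$ and $b$ to be twins. It follows that $Q$ is a direct sum of constant blocks. \eop

\subsection{A uniform bound on the critical values}

Let $k(Q)$ be the smallest $k\ge1$ such that, after a gauge transformation, some $n-k$ replicas are pairwise twins. Clearly $k(Q)\le n-1$.

\medskip\noindent{\bf Proposition 3.} {\em There are $\kappa>0$ and $n_0$, depending only on $\beta$, with the following properties. For every $n$, a critical point that is not a global minimum satisfies
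\be
F_n(Q)-\min F_n\ge\kappa\,n\,k(Q)\,.\label{GAP}
\ee
For $n\ge n_0$ the global minima are the $2^{n-1}$ gauge transforms of one matrix with constant entries $q_n\ge1/2$.}

\medskip\noindent{\em Proof.} By Lemma 1 we may assume that $n$ is large, depending on $\beta$. Let $Q$ be critical, put $Q_{aa}=1$, and let $S$ be the entropy of $\Pr_Q$. Equation (\ref{CRIT}) gives $-F_n(Q)=\frac{\beta^2}2\sum_{a<b}Q_{ab}^2+S-n\log2$. Together with (\ref{LOW}) this yields
\be
F_n(Q)-\min F_n\ge\frac{\beta^2}2\mathcal E-(S-\log2)\,,\qquad\mathcal E=\sum_{a<b}(1-Q_{ab}^2)\,.\label{ENT}
\ee
If $\mathcal E\ge n^2/100$, the right side is at least $\beta^2n^2/400$ and (\ref{GAP}) follows. Assume from now on that $\mathcal E<n^2/100$.

\smallskip{\em Step 1: the replicas are magnetized.} Some $a_0$ has $\sum_bQ_{a_0b}^2\ge0.98\,n$. Choose the gauge so that $Q_{a_0b}\ge0$ for all $b$, and put $\bar\sigma=n^{-1}\sum_b\sigma_b$. Then $\lan\sigma_{a_0}\bar\sigma\ran\ge0.98$, so $\lan\bar\sigma^2\ran\ge0.96$. Equivalently,
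\be
\sum_{a,b}(1-Q_{ab})\le0.04\,n^2\,.\label{NEAR}
\ee
All terms in (\ref{NEAR}) are non-negative. Hence the weight of $\sigma$, divided by that of the all-plus configuration, is at most $\exp[\beta^2n^2(\bar\sigma^2-0.92)/2]$. Thus
\be
\Pr\nolimits_Q(|\bar\sigma|\le0.9)\le2^ne^{-\beta^2n^2/20}\,.\label{MAG}
\ee

\smallskip{\em Step 2: most replicas are frozen.} Let $r_a=n^{-1}\sum_bQ_{ab}=\lan\sigma_a\bar\sigma\ran$ and $A=\{a:|r_a|\ge1/2\}$. Put $k=n-|A|$, so that $k\le n/2$ by (\ref{NEAR}). For $a\in A$ let $\epsilon_a$ be the sign of $r_a$. When $\bar\sigma>0.9$ we have
\[
\epsilon_a\sum_{b\ne a}Q_{ab}\sigma_b\ge\frac n2-\frac n{10}-1\ge\frac n4\,.
\]
Flipping $\sigma_a$ from $-\epsilon_a$ to $\epsilon_a$ then multiplies the weight by at least $e^{\beta^2n/2}$. Using also (\ref{MAG}) and the symmetry $\sigma\to-\sigma$, we get
\be
\Pr\nolimits_Q\big(|\bar\sigma|\le0.9\ \text{ or }\ \sigma_a\ne\epsilon_a\,{\rm sign}\,\bar\sigma\big)\le p:=3e^{-\beta^2n/2}\qquad(a\in A)\,.\label{FROZ}
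\ee

\smallskip{\em Step 3: frozen replicas are exact twins.} In this step we apply the gauge transformation $\epsilon_a$ on $A$, so that $\Pr_Q(\sigma_a\ne\sigma_b)\le2p$ for $a,b\in A$. Put $u_c=Q_{ac}-Q_{bc}$ and $X=\sum_cu_c\sigma_c$, where $c\ne a,b$. Given the other spins and the event $\sigma_a\ne\sigma_b$, the mean of $\sigma_a$ is $\tanh(\beta^2X)$. Therefore (\ref{CRIT}) and $X^2\le n|u|^2$ give
\[
|u|^2=\lan(\sigma_a-\sigma_b)X\ran=2\lan1_{\sigma_a\ne\sigma_b}X\tanh(\beta^2X)\ran\le4\beta^2np\,|u|^2\,.
\]
Since $4\beta^2np<1$, we conclude that $u=0$.

\smallskip{\em Step 4: each remaining replica costs order $n$.} Suppose $k\ge1$. By Step 3, $k(Q)\le k$. For $a\in A$ and $c\notin A$, (\ref{FROZ}) gives
\[
|Q_{ac}|\le|r_c|+\lan|\sigma_a-\epsilon_a\bar\sigma|\ran\le\tfrac12+\tfrac1{10}+2p\le\tfrac23\,.
\]
Hence $\mathcal E\ge\frac59k(n-k)\ge kn/4$. A configuration is specified by one spin of $A$, its products with the other spins of $A$, and the $k$ spins outside $A$. So $S\le(k+1)\log2+nh(2p)$, where $h$ is the binary entropy, and $nh(2p)\le1$. The right side of (\ref{ENT}) is then at least $\beta^2kn/8-k\log2-1\ge\beta^2kn/16$, which gives (\ref{GAP}).

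\smallskip{\em Step 5: the case $k=0$.} Now $Q$ is a gauge transform of a constant matrix with entries $q\ge1-4p\ge1/2$. For any constant matrix with $q\ge1/2$, the probability that the spins are not all equal is at most
\[
\sum_{1\le j\le n/2}\binom nje^{-2\beta^2qj(n-j)}\le\sum_{j\ge1}\big(ne^{-\beta^2n/2}\big)^j\,.
\]
Thus $d^2F_n/dq^2=\beta^2D-\beta^4{\rm Var}(\sum_{a<b}\sigma_a\sigma_b)>0$ on $q\ge1/2$, and there is at most one critical value of $q$ there. A global minimum exists, and all the other cases have excluded it. So the critical points with $k=0$ are exactly the global minima. \eop

\subsection{Counting}

We use Khovanskii's bound \cite{KH} (see also \cite[Section 3]{GV}). The common real zero set of any family of polynomials of degree at most $d$, $d\ge2$, in $x_1,\dots,x_r,e^{x_1},\dots,e^{x_r}$ has at most $\exp(Cr^2+Cr\log d)$ connected components. Here and in this subsection $C$ is an absolute constant that may change from line to line.

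Consider a linear space of matrices in which each entry $\beta^2Q_{ab}$ equals plus or minus one of $r$ coordinates $x_i$. On this space (\ref{CRIT}), with denominators cleared, is a system of this type with $d\le n^2$. By Lemma 1, the space contains at most $\exp(Cr^2+Cr\log n)$ critical points.

We now count the terms with $k(Q)=k$. There are at most $4^n$ choices for the gauge and for the set $A$ of $n-k$ twins.
\begin{itemize}
\item A hierarchical $Q$ is then described by a binary tree on $k+1$ labelled leaves, one of which stands for $A$. There are at most $(2k)^k$ such trees, and $r\le k+1$, one coordinate being the entry inside $A$. The count is at most $e^{Ckn}$.
\item A general $Q$ needs $r\le k(k+1)/2+1\le2k^2$ coordinates. The count is at most $e^{Ckn^3}$, which is at most $e^{C\delta^2Nkn}$ when $n\le\delta\sqrt N$.
\item An $e^{-\delta N}$-separated subset of $[-1,1]^r$ has at most $(1+2e^{\delta N})^r$ points. For a separated family the count is therefore at most $e^{(2\delta N+4)kn}$.
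\end{itemize}
For $\delta$ small and $N$ large, all three bounds are at most $e^{\kappa Nkn/2}$, for all $n$ and $k$. Both sums contain all the global minima, by Lemma 2 and by definition. Let $K_n$ be the number of these minima. Summing (\ref{GAP}) over $k\ge1$, we obtain for every $n\ge2$
\be
\tZ(n,N)=e^{N\varphi(n)}(K_n+\theta)\,,\qquad|\theta|\le2e^{-\kappa Nn/2}\,.\label{LEAD}
\ee

\medskip\noindent{\bf Proposition 4.} {\em For both sums, $\sup_{n\ge0}\big|\log[\tZ(n,N)/Z(n,N)]\big|=o(N)$.}

\medskip\noindent{\em Proof.} Put $\eta_n=ne^{-\beta^2n/2}$. We claim that for all $n\ge2$ and all $N$
\be
1\le\frac{Z(n,N)}{2^{n-1}e^{NL(n)}}\le e^{N\eta_n}\,.\label{SAND}
\ee
The lower bound comes from the terms of (\ref{REP}) with $\sigma^a=\pm\sigma^1$ for all $a$. For the upper bound, the arithmetic-geometric mean inequality gives
\[
\exp\Big(-\frac{N\beta^2}2\sum_{a<b}(1-R_{ab}^2)\Big)\le\frac1n\sum_a\prod_{b\ne a}\exp\Big(-\frac{N\beta^2n}4(1-|R_{ab}|)\Big)\,.
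\]
Now $N(1-|R_{ab}|)$ is twice the Hamming distance from $\sigma^b$ to $\{\pm\sigma^a\}$. Each factor therefore sums over $\sigma^b$ to at most $2(1+e^{-\beta^2n/2})^N$. This proves (\ref{SAND}).

Letting $N\to\infty$ gives $0\le\varphi(n)-L(n)\le\eta_n$. For $n\ge n_0$ we have $K_n=2^{n-1}$, so (\ref{LEAD}) and (\ref{SAND}) yield $|\log(\tZ/Z)|\le\log2+N\eta_n$. Since $\eta_n\to0$, and since the logarithm is $o(N)$ at each fixed $n$, the proposition follows. \eop

\section{The moment problem}

It is known that a sufficiently log-convex sequence is an indeterminate Stieltjes moment sequence \cite{BOAS,BIS}. We need to control the representing measure as well, so we construct it directly.

\subsection{The correct density}

Write $\Lambda(s)=\log Z(s,N)$ and $f(s)=\Lambda(s)/s$, with $f(0)=E[\log W]$. Chen \cite[Theorem 1]{CHEN} proves that $s^{-1}\log E[e^{sG}]$ is convex in $s$ whenever $G$ is a convex function of a Gaussian vector with finite exponential moments. Since $\log W$ is convex and Lipschitz in $J$, the function $f$ is convex.

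Let $P_n$ be the probability measure with density $z^n\mu_N(z)/Z(n,N)$, and put $d_j=\Lambda(j)-\Lambda(j-1)$. Markov's inequality for $z^{1/2}$ and $z^{-1/2}$ bounds both $P_j(\log z>d_{j+1})$ and $P_{j+1}(\log z\le d_{j+1})$ by
\be
\exp\Big(\Lambda(j+\tfrac12)-\frac{\Lambda(j)+\Lambda(j+1)}2\Big)\le\exp\Big(-\frac{f(j+1)-f(j)}4\Big)\,.\label{SEP}
\ee
The inequality in (\ref{SEP}) is the midpoint convexity of $f$. Convexity also gives
\be
d_{j+1}-d_j\ge f(j+1)-f(j-1)\qquad(j\ge1)\,.\label{CONV}
\ee

\medskip\noindent{\em Proof of Theorem 2.} Guerra's replica symmetric bound \cite{G} states that, for all $N$ and $q\in[0,1]$ and with $\xi$ a standard Gaussian variable,
\[
N^{-1}E[\log Z_J]\le\log2+E[\log\cosh(\beta\sqrt q\,\xi)]+\beta^2(1-q)^2/4\,.
\]
Subtracting $N^{-1}\log E[Z_J]=\log2+\beta^2/4$ leaves $-\beta^2(\beta^2-1)q^2/4+O(q^3)$. Hence $f(0)\le-\gamma N$ for some $\gamma=\gamma(\beta)>0$. As $f(1)=0$ and $f$ is convex, $f(j+1)-f(j)\ge\gamma N$ for every $j\ge0$.

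Put $d_0=-\infty$. By (\ref{CONV}) the intervals $I_j=(e^{d_j},e^{d_{j+1}}]$, $j\ge0$, partition $(0,\infty)$. By (\ref{SEP}),
\[
P_n(I_n)\ge1-2e^{-\gamma N/4}\qquad\text{for all }n\ge0\,.
\]
We look for a function $g_N$ equal to a constant $v_j$ on each $I_j$. Equation (\ref{MAIN}) becomes
\be
\sum_jP_n(I_j)\,v_j=t_n:=\tZ(n,N)/Z(n,N)\,.
\ee
As an operator on $\ell^\infty$, the matrix $(P_n(I_j))$ is within $4e^{-\gamma N/4}$ of the identity. It is therefore invertible, and $\sup_j|v_j-t_j|\le8e^{-\gamma N/4}\sup_jt_j$. By Proposition 4, $t_j=e^{o(N)}$ uniformly in $j$. Hence $v_j=t_j(1+o(1))$ uniformly in $j$, which proves the theorem. \eop

\subsection{The other densities}

\noindent{\em Proof of Theorem 3.} Put $\ell_j=\log(m_j/m_{j-1})$ and $\ell_0=-\infty$. By (\ref{CONV}) and Proposition 4, $\ell_{j+1}-\ell_j\ge8$ for all $j$ when $N$ is large. Moreover $m_n\ge e^{N\varphi(n)}/2$ for all $n$. For $\tZ$ this follows from (\ref{LEAD}). For $Z$ it follows from (\ref{REP}), because the Hessian of $F_n$ is at most $\beta^2$ times the identity.

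Let $y(t)$ be the right derivative of $\psi$, so that
\be
\psi(t)+(s-t)y(t)\le\psi(s)\,.\label{TAN}
\ee
Let $\lambda_x$ be the uniform probability density on $[e^{x-1},e^x]$. Enumerate the positive rationals as $\tau_1,\tau_2,\dots$ and set
\[
\nu=\frac14\sum_{i\ge1}2^{-i}e^{N(\psi(\tau_i)-\tau_iy(\tau_i))}\lambda_{Ny(\tau_i)}\,.
\]
By (\ref{TAN}), $\int z^s\nu\le e^{N\psi(s)}/4$ for $s\ge0$, and in particular $\int z^n\nu\le m_n/2$. Keeping one term with $\tau_i$ close to $s$ shows that $N^{-1}\log\int z^s\nu\to\psi(s)$.

It remains to correct the integer moments. Let $x_j$ be the point of $[\ell_j+4,\ell_{j+1}-4]$ nearest to $Ny(j)$. Since $\psi$ is convex and interpolates $\varphi$, we have $x_j=Ny(j)+o(N)$ for each fixed $j$. Let $\omega_j$ be the multiple of $\lambda_{x_j}$ whose $j$-th moment is $m_j$. Then
\be
\int z^s\omega_j\le m_je^{(s-j)x_j+|s-j|}\,,\qquad\int z^n\omega_j\le m_ne^{-3|n-j|}\,.\label{OM}
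\ee
The second bound follows from the first, because $m_n/m_j$ is a product of factors $e^{\pm\ell_i}$ and the $\ell_i$ increase.

The matrix $(m_n^{-1}\int z^n\omega_j)$ is thus within $2/(e^3-1)<1/8$ of the identity on $\ell^\infty$. So the system
\[
\sum_jv_j\,m_n^{-1}\!\int z^n\omega_j=1-m_n^{-1}\!\int z^n\nu\in[\tfrac12,1]
\]
has a solution with $\frac12-\frac17\le v_j\le\frac87$. The density $\rho_N=\nu+\sum_jv_j\omega_j$ has exactly the moments $m_n$.

For (\ref{PSI}) we must bound $\sum_j\int z^s\omega_j$ from above. Fix $s$ and let $i=\lceil s\rceil$. By (\ref{OM}) and (\ref{TAN}), each term with $j\le i$ is at most $e^{N\psi(s)+o(N)}$. For $j>i$ the density $\omega_j$ is supported on $z\ge e^{x_i}$, so its term is at most $e^{(s-i)x_i}m_ie^{-3(j-i)}$. These terms also sum to at most $e^{N\psi(s)+o(N)}$. This proves (\ref{PSI}).

Finally, $\rho_N$ is supported on $\log z\ge Ny_0-o(N)$. Markov's inequality and (\ref{PSI}) with a small $s>0$ give the matching upper bound in probability. \eop

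\subsection{High temperature}

The weight in Theorem 4 is the one that produces the known lognormal limit of $W$ \cite{ALR}.

\medskip\noindent{\em Proof of Theorem 4.} We exclude those $\beta$ for which some $F_n$ has minimum $0$ and attains it at a non-zero matrix. At fixed $\beta^2Q\ne0$ the action is strictly decreasing in $\beta$, so each $n$ excludes at most one value.

The sequence $\varphi(n)$ is convex and non-negative, and it vanishes for $n\le2$. Let $n_*$ be the last integer at which it vanishes. For $n\le n_*$ the only global minimum is $Q=0$, where the Hessian is $\beta^2(1-\beta^2)$ times the identity. Thus $Z(n,N)$ and the modified $\tZ(n,N)$ both tend to $(1-\beta^2)^{-D/2}$, and their ratio $t_n$ tends to $1$. For $n>n_*$ we have $\varphi(n)\ge cn^2$ by (\ref{LOW}), where $c$ denotes positive constants depending on $\beta$. The new weight is then negligible in (\ref{LEAD}), and Proposition 4 still holds.

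We have $f(n_*+1)-f(n_*)\ge cN$, and by convexity the same holds for all later increments. Partition $(0,\infty)$ into $I_*=(0,e^{d_{n_*+1}}]$ and the intervals $I_j$, $j>n_*$. Note that $[1,2]\subset I_*$. By (\ref{SEP}), $P_n(I_n)\ge1-e^{-cN}$ for all $n>n_*$, and $P_{n_*}(I_*)\ge1-e^{-cN}$. The last bound extends to $n<n_*$, because $P_n$ is stochastically increasing in $n$.

We look for $g_N$ in the form
\[
g_N(z)=1_{I_*}(z)+1_{[1,2]}(z)\sum_{j\le n_*}a_jz^j+\sum_{j>n_*}v_j1_{I_j}(z)\,.
\]
Then (\ref{MAIN}) is a linear system for $(a,v)\in\ell^\infty$ with right side $t_n-P_n(I_*)$. Up to an error of norm $O(e^{-cN})$, its matrix is the direct sum of the identity and the finite block
\[
G_{nj}=Z(n,N)^{-1}\int_1^2dz\,\mu_N(z)z^{n+j}\,,\qquad0\le n,j\le n_*\,.
\]

The inverse of $G$ is bounded uniformly in $N$. Indeed, $W$ is the product of a fixed lognormal variable, coming from the diagonal of $J$, and an independent variable with mean $1$ and bounded second moment. By the Paley--Zygmund and Markov inequalities, the second factor lies in a fixed compact subset of $(0,\infty)$ with probability bounded below. Hence $\mu_N\ge c$ on $[1,2]$, and the integrals in $G$ form a uniformly positive definite Gram matrix.

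Solving the system gives $a_j=o(1)$, and $v_j=t_j(1+o(1))$ uniformly in $j$. So $g_N$ is positive and $\sup|\log g_N|=o(N)$. \eop

\section{A remaining conjecture}

Theorem 1 and the disproof of (C2) apply to the complete sum (\ref{SUM}). The positive results are proved for the hierarchical and the resolved sums. For $\beta>1$ we have not decided (C1) for the complete sum when it is also used for $n>\delta\sqrt N$.

The only missing ingredient is a count. We conjecture that $F_n$ has at most $e^{Ckn}$ critical points with $k(Q)=k$, where $C$ depends only on $\beta$. Khovanskii's bound proves this for $k\le n^{1/3}$, and Section 4.3 proves it for all $k$ among the hierarchical matrices. If it holds in general, then (\ref{LEAD}) holds for the complete sum, and Theorems 2, 3 and 4 extend to that sum with the same proofs.

\end{document}
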